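\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shY}{\mathcal{Y}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fon}{\mathfrak{n}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\lra}{\longrightarrow}
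\newcommand{\length}{\lambda}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Hilbert-Kunz multiplicities on very general surfaces]
{Irrational Hilbert-Kunz multiplicities on very general surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the homogeneous coordinate ring of a very general surface in $\PP^3$
in positive characteristic, of even degree different from $2,6,10,14$.
We prove that every real quadratic field is generated by the Hilbert-Kunz multiplicity
of an ideal of $R$ with four generators.
The same holds for very general hypersurface sections of these degrees of any smooth projective threefold,
for all local rings having such a surface as projectivized tangent cone,
and for the Segre square of a very general curve of positive genus.
\end{abstract}

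\maketitle

\section*{Introduction}

Let $R$ be a Noetherian ring of dimension $d$ and prime characteristic $p$,
local or standard-graded over a field, and let $I$ be an ideal of finite colength.
For $q=p^e$ let $I^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $I$.
The length $\varphi(q)=\length(R/I^{[q]})$ is the Hilbert-Kunz function of $I$ \cite{kunz}.
By a theorem of Monsky \cite{monsky} the quotient $\varphi(q)/q^d$ converges to a real number
$e_{HK}(I)$, the Hilbert-Kunz multiplicity.

In graded dimension two this number is rational, by Brenner \cite{brennerrational}
and, for the maximal ideal, Trivedi \cite{trivedi}.
Brenner also showed that for normal two-dimensional graded domains over $\Fbar$
the difference $\varphi(q)-e_{HK}(I)q^2$ is eventually periodic \cite{brennerfunction}.
Rationality was long expected in all dimensions, but it fails.
The first counterexample, again by Brenner \cite{brennerirrational}, starts from a special quartic surface.
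Caminata \cite{caminata} found explicit three-dimensional examples on abelian surfaces;
his introduction also reports on the transcendental multiplicities which Das, Landsittel and Pham
obtain from Enriques surfaces.
By other methods, Truong \cite{truong} proved Monsky's conjecture on the nodal cubic,
which yields particular hypersurfaces with irrational multiplicity in characteristic two.

All of these rings are special. The geometric constructions take their irrational numbers
from invertible sheaves on a surface of Picard number at least two.
A very general surface of degree at least four in $\PP^3$ has Picard number one \cite{deligne},
so one might still hope for rationality on a typical surface.
We show that the opposite is true.

\begin{theoremintro}
\label{mainintro}
Let $K$ be an uncountable algebraically closed field of characteristic $p>0$
and let $Z\subseteq\PP^N_K$ be a smooth projective threefold.
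Let $\delta$ be a positive multiple of $4$ or an even number $\geq 18$.
Let $R$ be the homogeneous coordinate ring of the intersection of $Z$
with a very general hypersurface of degree $\delta$.
Then for every positive integer $D$ which is not a square there is an $R_+$-primary ideal $I$,
generated by four forms, such that
$$\varphi(q)=e_{HK}(I)\,q^3+O(q) \quad\text{and}\quad e_{HK}(I)\in\QQ(\sqrt D)\setminus\QQ\, .$$
\end{theoremintro}

For $Z=\PP^3$ the hypothesis holds for every ring $K[x,y,z,w]/(f)$
in which the form $f$ of degree $\delta$ has algebraically independent coefficients.
In particular, the Hilbert-Kunz multiplicities in the generic quartic hypersurface of dimension three
span an infinite-dimensional vector space over $\QQ$.
Four is the smallest possible number of generators, since parameter ideals have integral multiplicity.
The conclusion persists for the local ring obtained by adding arbitrary terms of higher order to $f$
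(Theorem \ref{main}).
It also holds for the Segre square of the coordinate ring of a very general curve of positive genus
(Theorem \ref{segre}), although the two factors have only rational multiplicities
for homogeneous ideals.

Here is the plan of the proof.
As in \cite{brennerfunction}, we compute lengths from the cohomology of the sheaves $\shS^q(m)$,
where $\shS^q$ is a Frobenius pull-back of a syzygy bundle $\shS$.
We say that a bundle $\shS$ of rank two with trivial determinant on a surface $Y$ has \emph{width} $\theta$ if,
apart from boundedly many $m$ near $\pm\theta q$,
the sheaf $\shS^q(m)$ has only $H^2$ for $m<-\theta q$, only $H^1$ for $|m|<\theta q$,
and only $H^0$ for $m>\theta q$. Riemann-Roch then gives
$$\sum_{m\in\ZZ}h^1(\shS^q(m))=\tfrac43\,\theta^3\deg(Y)\,q^3+O(q)\, .$$
If $H$ is the hyperplane class and $\shL$ is an invertible sheaf of class $L$
such that $\theta H\pm L$ are nef of square zero, then every extension of $\shL$ by $\shL^{-1}$
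has width $\theta$ (sections \ref{invertiblesection} and \ref{ranktwosection}).
In this case we say that $\shL$ has width $\theta$ as well.

The sheaf $\shL$ will usually not survive a deformation of the surface.
The main point is that a suitable extension of $\shL^n$ by $\shL^{-n}$ does survive.
Its width is defined by vanishing conditions, so semicontinuity preserves it for all $q$ at once.
This leads to the following result of section \ref{deformationsection}.

\begin{theoremintro}
\label{deformationintro}
Suppose that one closed fiber of a flat family of polarized surfaces over an integral variety
is reduced and Gorenstein and carries an invertible sheaf of width $\theta$.
Then for all $n\gg0$ the generic fiber carries, after a field extension,
a bundle of rank two and width $n\theta$.
\end{theoremintro}

The special fiber may be singular and reducible.
In section \ref{specialsection} we build such fibers in $\PP^3$ from supersingular abelian surfaces over $\Fbar$.
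In section \ref{idealsection} we pass from a bundle of width $\theta$ to an ideal with four generators,
and section \ref{generalsection} combines these steps.

Several ingredients have predecessors.
The use of irrational boundary points of the nef cone of an abelian surface goes back to Cutkosky \cite{cutkosky}.
That bundles can be deformed along with a surface is familiar from the work of Mukai \cite{mukai}
and from the generic smoothness of moduli spaces for large second Chern class
\cite{donaldson}, \cite[Chapter 9]{huybrechtslehn}.
Gluing invertible sheaves over $\Fbar$ is a technique used by Keel \cite{keel}.
Adding a high power of a parameter in order to obtain a primary ideal follows
Vraciu \cite{vraciu} and Caminata \cite{caminata}.

\section{Invertible sheaves of irrational width}
\label{invertiblesection}

A \emph{polarized surface} is a reduced projective scheme $Y$ of pure dimension two
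over an algebraically closed field of characteristic $p>0$, together with an ample invertible sheaf $\O(1)$.
We write $H$ for the numerical class of $\O(1)$, set $\deg(Y)=H^2$,
and write $L$ for the class of an invertible sheaf $\shL$.

\begin{definition}
Let $\theta>0$ be a real number. An invertible sheaf $\shL$ on a polarized surface has \emph{width} $\theta$
if the classes $\theta H+L$ and $\theta H-L$ are nef and have self-intersection zero on every irreducible component.
\end{definition}

The second condition says that $L\cdot H=0$ and $L^2=-\theta^2H^2$ on each component.
If $\shL$ has width $\theta$, then $\shL^n$ has width $n\theta$ for $n>0$.
Replacing $H$ by a positive rational multiple $rH$ divides the width by $r$,
and extending the ground field does not change it.
If $\pi:Y'\to Y$ is a finite surjective morphism of polarized surfaces with $\pi^*\O(1)=\O(1)$,
then the projection formula shows that $\shL$ has width $\theta$ if and only if $\pi^*\shL$ does.

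\begin{lemma}
\label{abelian}
Let $B$ be a supersingular abelian surface with any polarization and let $D$ be a positive integer.
Then $B$ carries an invertible sheaf whose width is an integral multiple of $\sqrt D$.
\end{lemma}
\begin{proof}
The surface $B$ is isogenous to the square of a supersingular elliptic curve, so its Picard number is six.
By the Hodge index theorem the orthogonal complement of $H$ in $\operatorname{NS}(B)_\QQ$
is negative definite of dimension five.
Such a form represents every negative rational number \cite[Chapter IV, \S 3.2]{serre}.
Hence there is a rational class $L$ with $L\cdot H=0$ and $L^2=-DH^2$.
The classes $\sqrt D H\pm L$ have square zero and positive degree.
Every curve on $B$ has nonnegative square and positive degree,
so by the Hodge index theorem these two classes are nef. Now clear the denominator of $L$.
\end{proof}

We shall use Fujita's vanishing theorem \cite{fujita}, which holds in every characteristic:
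for a coherent sheaf $\shN$ on a projective scheme with ample $\O(1)$ there is an $m_0$
such that $H^i(\shN\otimes\shM(m))=0$ for all $i>0$, all $m\geq m_0$ and all nef invertible sheaves $\shM$.

\begin{lemma}
\label{vanishing}
Let $\shL$ be an invertible sheaf of width $\theta$ on a Gorenstein polarized surface $Y$.
Then there is an integer $c>0$ such that for all $j,m\in\ZZ$
\begin{align*}
H^0(\shL^j(m))&=0 \quad\text{if } m\leq\theta|j|-c,\\
H^1(\shL^j(m))&=0 \quad\text{if } |m|\geq\theta|j|+c,\\
H^2(\shL^j(m))&=0 \quad\text{if } m\geq-\theta|j|+c.
\end{align*}
\end{lemma}
\begin{proof}
Let $\shN$ be $\O_Y$ or $\omega_Y$. By Serre duality it suffices to find $c$ such that
$\shN\otimes\shL^j(m)$ has no $H^0$ for $m\leq\theta|j|-c$ and no $H^1$ for $m\geq\theta|j|+c$.
Since $\shL^{-1}$ also has width $\theta$, we may assume $j\geq0$.

Put $P=\theta H+L$. On each component of $Y$ we have $P\cdot H>0$ and $P\cdot L=-\theta\,P\cdot H$, hence
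$$P\cdot c_1(\shN\otimes\shL^j(m))=P\cdot c_1(\shN)+(m-\theta j)\,P\cdot H\, .$$
For $c$ large and $m\leq\theta j-c$ this is negative.
As $P$ is nef, every section then vanishes on each component, and so it is zero because $Y$ is reduced.
If $m\geq\theta j+c$, then $\shL^j(m-c)$ is nef, and Fujita's theorem gives the second assertion.
\end{proof}

\section{Locally free sheaves of rank two}
\label{ranktwosection}

For a locally free sheaf $\shS$ and $q=p^e$, $e\geq0$, we write $\shS^q$ for the pull-back of $\shS$
under the $e$-th power of the absolute Frobenius morphism.
For an invertible sheaf this is the $q$-th tensor power.
The formation of $\shS^q$ commutes with pull-back along any morphism of schemes of characteristic $p$.

\begin{definition}
\label{width}
Let $\shS$ be a locally free sheaf of rank two with trivial determinant on a projective scheme
with ample $\O(1)$. It has \emph{width} $\theta>0$ if there is an integer $c>0$ such that for all $q$ and all $m\in\ZZ$
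\begin{align*}
H^0(\shS^q(m))&=0 \quad\text{if } m\leq\theta q-c,\\
H^1(\shS^q(m))&=0 \quad\text{if } |m|\geq\theta q+c,\\
H^2(\shS^q(m))&=0 \quad\text{if } m\geq-\theta q+c.
\end{align*}
\end{definition}

Frobenius pull-back preserves short exact sequences of locally free sheaves.
So in the situation of Lemma \ref{vanishing} every extension of $\shL^n$ by $\shL^{-n}$, $n>0$, has width $n\theta$.

\begin{proposition}
\label{sum}
Let $Y$ be a smooth irreducible surface with very ample $\O(1)$, and let $\shS$ have width $\theta$,
with constant $c$.
Then $h^0(\shS^q(m))$ and $h^1(\shS^q(m))$ are $O(q)$ in the range $\theta q-c<|m|<\theta q+c$, and
$$\sum_{m\in\ZZ}h^1(\shS^q(m))=\tfrac43\,\theta^3\deg(Y)\,q^3+O(q)\, .$$
\end{proposition}
\begin{proof}
We may assume that $q$ is large. By Riemann-Roch the Euler characteristic of $\shS^q(m)$ is
$$\chi(m)=\deg(Y)\,m^2-c_2(\shS)\,q^2-(H\cdot K_Y)\,m+2\chi(\O_Y)\, .$$
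By Definition \ref{width} it is $\leq0$ at $m=\lfloor\theta q\rfloor-c$
and $\geq0$ at $m_1=\lceil\theta q\rceil+c$.
Dividing by $q^2$ and passing to the limit gives $c_2(\shS)=\theta^2\deg(Y)$.
In particular $\chi(m)=O(q)$ when $|m|=\theta q+O(1)$.

Multiplication by a linear form shows that $h^0$ increases and $h^2$ decreases with $m$.
For $|m-\theta q|<c$ we therefore have $h^2=0$ and $h^0\leq\chi(m_1)$.
For $|m+\theta q|<c$ we have $h^0=0$ and $h^2\leq\chi(-m_1)$.
In both cases all three cohomology groups have dimension $O(q)$.

For $|m|\leq\theta q-c$ we have $h^1=-\chi(m)$. The terms linear in $m$ cancel in the sum, so
$$\sum_{m\in\ZZ}h^1(\shS^q(m))=\deg(Y)\sum_{|m|\leq\theta q}(\theta^2q^2-m^2)+O(q)\, .$$
Finally, for real $x\geq1$ and $y=\lfloor x\rfloor+\frac12$ one has
$\sum_{|m|\leq x}(x^2-m^2)=2yx^2-\frac23y^3+\frac16y=\frac43x^3+O(x)$.
\end{proof}

\section{Deformations}
\label{deformationsection}

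Let $\fsl(\shS)$ be the sheaf of endomorphisms of $\shS$ with trace zero.
We call $\shS$ \emph{unobstructed} if $H^2(\fsl(\shS))=0$.
The split bundle $\shL^{-n}\oplus\shL^n$ does not have this property if $H^2(\O_Y)\neq0$.
We choose the extension class so as to kill this group.

\begin{lemma}
\label{unobstructed}
Let $\shL$ be an invertible sheaf of width $\theta$ on a Gorenstein polarized surface $Y$.
For every $n\gg0$ there is an extension
$$0\lra\shL^{-n}\lra\shS\lra\shL^n\lra0$$
in which $\shS$ is unobstructed.
\end{lemma}
\begin{proof}
Fix $a$ such that $\shL(a)$ is very ample and $H^2(\shL(a))=0$.
By Bertini's theorem a general divisor $C\in|\shL(a)|$ meets each component $Y_i$ of $Y$ in an irreducible curve.
The degree of $\shL$ on this curve is $L\cdot(L+aH)\cdot Y_i=L^2\cdot Y_i<0$.
Hence $\shL^{-1}|_C$ is ample. For $n\gg0$ there is therefore a homomorphism
$$\sigma:\shL^{2n}|_C\lra\O(C)|_C$$
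which is surjective at the generic points of $C$.
By Lemma \ref{vanishing} we may also assume that $H^2$ vanishes for $\shL^{2n}$, for $\shL^{-2n}$
and for $\shL^{2n}(-C)\cong\shL^{2n-1}(-a)$.

Pull back the sequence $0\to\O_Y\to\O(C)\to\O(C)|_C\to0$ along the composite of $\sigma$ with restriction to $C$.
We obtain an extension
$$0\lra\O_Y\lra\shE\lra\shL^{2n}\lra0$$
whose connecting homomorphism factors as
$$H^1(\shL^{2n})\lra H^1(\shL^{2n}|_C)\stackrel{\sigma}{\lra}H^1(\O(C)|_C)\lra H^2(\O_Y)\, .$$
All three maps are surjective: the first since $H^2(\shL^{2n}(-C))=0$,
the second since $C$ is a curve and $\sigma$ has finite cokernel,
and the third since $H^2(\O(C))=0$.
Together with $H^2(\shL^{2n})=0$ this gives $H^2(\shE)=0$.

Set $\shS=\shE\otimes\shL^{-n}$.
Restricting endomorphisms to the subsheaf $\shL^{-n}$ gives a sequence
$$0\lra\shL^{-2n}\lra\fsl(\shS)\lra\mathcal{H}om(\shL^{-n},\shS)=\shE\lra0\, .$$
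It is exact in every characteristic, because a $2\times2$ matrix of trace zero
is freely determined by its first column and its upper right entry.
Thus $H^2(\fsl(\shS))=0$.
\end{proof}

The next lemma is standard. We will apply it to a family of surfaces and later to a blow-up.

\begin{lemma}
\label{lifting}
Let $X$ be a proper scheme over a complete Noetherian local ring $(\Lambda,\fon)$
whose closed fiber $Y$ has dimension two.
Then every unobstructed locally free sheaf $\shS$ on $Y$ of rank two with trivial determinant
extends to a locally free sheaf on $X$ with trivial determinant.
\end{lemma}
\begin{proof}
Put $\shI=\fon\O_X$. Suppose that $\shS$ has been extended modulo $\shI^i$
and is given there by a cocycle with values in $\mathrm{SL}_2$ on an affine cover.
Since $\mathrm{SL}_2$ is smooth, the matrices lift modulo $\shI^{i+1}$.
The obstruction to choosing the lifts as a cocycle lies in
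$H^2(Y,\fsl(\shS)\otimes\shI^i/\shI^{i+1})$.
This group is zero, because $\shI^i/\shI^{i+1}$ is a quotient of a free $\O_Y$-module
and $H^2$ is right exact on $Y$.
We get a compatible system of extensions with trivialized determinants,
and Grothendieck's existence theorem \cite[5.1.4]{ega} algebraizes it.
\end{proof}

\begin{theorem}
\label{deformation}
Let $k\subset K$ be algebraically closed fields of characteristic $p$,
with $K$ of infinite transcendence degree over $k$.
Let $T$ be an integral variety over $k$ and let $\shY\to T$ be a flat projective morphism
with a relatively ample sheaf $\O(1)$.
Suppose that the fiber $Y_0$ over a point $t_0\in T(k)$ is a Gorenstein polarized surface
with an invertible sheaf of width $\theta$.
Let $Y$ be the fiber over a $K$-valued point which lies over the generic point of $T$.
Then for every $n\gg0$ there is an unobstructed sheaf of rank two and width $n\theta$ on $Y$.
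\end{theorem}
\begin{proof}
Lemmas \ref{vanishing} and \ref{unobstructed} give such a sheaf $\shS_0$ on $Y_0$.
Let $\Lambda$ be the quotient of the completion of $\O_{T,t_0}$ by a minimal prime.
By flatness of the completion, the field of fractions $\Omega$ of $\Lambda$ contains $k(T)$.
By Lemma \ref{lifting} the sheaf $\shS_0$ extends to a locally free sheaf $\shF$
with trivial determinant on $\shY\times_T\Spec\Lambda$.

The sheaves $\shF^q(m)$ and $\fsl(\shF)$ are flat over $\Lambda$,
and they restrict to $\shS_0^q(m)$ and $\fsl(\shS_0)$ on $Y_0$.
By semicontinuity, each of their cohomology groups which vanishes on $Y_0$ vanishes on the fiber over $\Omega$.
Hence $\shF_\Omega$ is unobstructed and has width $n\theta$, with the same constant $c$.

The sheaf $\shF_\Omega$ and the trivialization of its determinant are defined over a subfield of $\Omega$
which is finitely generated over $k(T)$. This subfield embeds into $K$ over $k(T)$.
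Since cohomology commutes with field extensions, we obtain the required sheaf on $Y$.
\end{proof}

\section{Special surfaces in projective space}
\label{specialsection}

In this section the ground field is $k=\Fbar$, and $D$ is a fixed positive integer.
We use that a numerically trivial invertible sheaf on a projective $k$-scheme
has finite order \cite[Lemma 2.16]{keel}.
For an invertible sheaf $\shL$ and an integral curve $\Gamma$ on a polarized surface
we call $(L\cdot\Gamma)/(H\cdot\Gamma)$ the \emph{slope} of $\shL$ on $\Gamma$.

\begin{lemma}
\label{descent}
Let $\nu:Y'\to Y$ be a finite birational morphism of polarized surfaces with $\nu^*\O(1)=\O(1)$.
Let $\shL$ be an invertible sheaf on $Y'$ whose slope on an integral curve $\Gamma$ depends only on $\nu(\Gamma)$.
Then a positive power of $\shL$ is the pull-back of an invertible sheaf on $Y$.
\end{lemma}
\begin{proof}
Let $\Delta\subset Y$ and $\Delta'\subset Y'$ be the subschemes defined by the conductor.
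They have dimension at most one, and $\O_Y$ is the fiber product of $\nu_*\O_{Y'}$ and $\O_\Delta$
over $\nu_*\O_{\Delta'}$.
By Milnor patching \cite[Th\'eor\`eme 2.2]{ferrand}, an invertible sheaf on $Y'$ comes from $Y$
if its restriction to $\Delta'$ comes from $\Delta$.

The degrees of an invertible sheaf on the integral curves in $\Delta$ can be prescribed arbitrarily,
using Cartier divisors supported at general points of these curves.
So for some $n>0$ there is an invertible sheaf $\shM$ on $\Delta$ whose slope on $\nu(\Gamma)$
is that of $\shL^n$ on $\Gamma$, for every integral curve $\Gamma\subseteq\Delta'$.
Then $\shL^n|_{\Delta'}\otimes\nu^*\shM^{-1}$ is numerically trivial and hence of finite order.
\end{proof}

\begin{lemma}
\label{kummer}
There is an integral quartic surface in $\PP^3$ with an invertible sheaf
whose width is an integral multiple of $\sqrt D$.
\end{lemma}
\begin{proof}
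We take a Kummer quartic, and give an argument which includes $p=2$.
In every characteristic there is a smooth curve of genus two with supersingular Jacobian $B$:
see \cite{iko} for $p\geq5$, and take $y^2+y=x^5$ for $p=2$ and $y^2=x^5+1$ for $p=3$.
Let $\Theta$ be a theta divisor and $\Theta_x$ its translate by $x$.
The theorem of the square gives a morphism
$$\psi:B\lra|2\Theta|=\PP^3,\qquad x\longmapsto\Theta_x+\Theta_{-x}\, ,$$
and $\psi^*\O(1)$ has class $2\Theta$.
Since $\Theta$ is irreducible and is fixed by no nonzero translation,
the fibers of $\psi$ are the sets $\{x,-x\}$.
Thus $\psi$ induces a finite bijective morphism from $Q=B/\{\pm1\}$ onto a surface $S\subset\PP^3$.

The norm of an invertible sheaf $\shL$ on $B$ is an invertible sheaf on $Q$
whose pull-back $\shL\otimes[-1]^*\shL$ has class $2L$.
So $Q$ has Picard number six, and by Lemma \ref{abelian} it carries an invertible sheaf of the required width.
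If $Q\to S$ were not birational, then $(2\Theta)^2=8$ would force $S$ to be a plane or a quadric.
This is impossible, since a finite purely inseparable morphism of normal varieties preserves the Picard number.
Hence $Q\to S$ is birational and $S$ is a quartic. As this map is bijective, Lemma \ref{descent} applies.
\end{proof}

\begin{proposition}
\label{projection}
Let $Y_1,\ldots,Y_r$ be integral surfaces with very ample polarizations,
each carrying an invertible sheaf of width $\theta$.
Then there is a reduced surface $S\subset\PP^3$ of degree $\sum_i\deg(Y_i)$
with an invertible sheaf whose width is an integral multiple of $\theta$.
\end{proposition}
\begin{proof}
Embed the disjoint union $Y'$ of the $Y_i$ into some $\PP^N$, and let $\shL$ be the given invertible sheaf on it.
Let $G$ be the variety of those $4\times(N+1)$ matrices which define a morphism $\nu:Y'\to\PP^3$.
Every such morphism is finite. Set
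$$\Sigma_{ij}=\{(\nu,x,y)\in G\times Y_i\times Y_j:\ x\neq y,\ \nu(x)=\nu(y)\}\, .$$
For fixed $x\neq y$, the matrices which make these two vectors dependent
form an irreducible variety of codimension three, and these varieties form a fiber bundle over the set of pairs.
Hence $\Sigma_{ij}$ is empty or irreducible of dimension $\dim G+1$.

Let $\nu\in G(k)$ be general. The fibers of the $\Sigma_{ij}$ over $\nu$ have dimension at most one,
and $\nu$ is unramified at a chosen smooth point of each $Y_i$.
So $\nu$ is birational onto its image $S$, which has the stated degree.

Consider the closures $\Gamma\subset Y_i\times Y_j$ of the components of the fiber of $\Sigma_{ij}$ over $\nu$.
Their projections are curves in $Y_i$ and in $Y_j$.
Let $\rho_1(\Gamma)$ and $\rho_2(\Gamma)$ be the slopes of $\shL$ on these two curves.
For fixed $i,j$, both numbers are independent of $\Gamma$.
Indeed, the components of the geometric generic fiber of $\Sigma_{ij}\to G$ are conjugate over $k(G)$,
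so they have the same intersection numbers.
Over a finite cover of a dense open subset of $G$ they spread out to flat families with integral fibers,
and the assertion follows for general $\nu$.

We claim that $\rho_1=\rho_2$.
For $i=j$ this holds because exchanging the two factors permutes the curves $\Gamma$.
For $i\neq j$, the pull-back of the hypersurface $\nu(Y_j)$ to $Y_i$ is a divisor of class $\deg(Y_j)H$,
and $\shL$ has slope $\rho_1$ on each of its components.
Since $L\cdot H=0$ on $Y_i$, we get $\rho_1=0$. In the same way $\rho_2=0$.

Two distinct integral curves in $Y'$ with the same image in $S$ are the projections of one of the curves $\Gamma$.
Thus $\shL$ has the same slope on both, and Lemma \ref{descent} completes the proof.
\end{proof}

\begin{corollary}
\label{special}
Let $\delta$ be a positive multiple of $4$ or an even number $\geq18$.
Then there is a reduced surface of degree $\delta$ in $\PP^3$ with an invertible sheaf
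whose width is an integral multiple of $\sqrt D$.
\end{corollary}
\begin{proof}
The Segre embedding of the square of a supersingular plane cubic has degree $18$,
and Lemma \ref{abelian} applies to it.
Write $\delta=4r+18s$ with $r,s\geq0$.
Take $r$ copies of the quartic of Lemma \ref{kummer} and $s$ copies of this abelian surface.
After passing to powers the invertible sheaves have equal widths, and we apply Proposition \ref{projection}.
\end{proof}

\section{Ideals with four generators}
\label{idealsection}

We now realize a sheaf of width $\theta$ as the syzygy bundle of three elements.
We work in a local ring, which covers the graded case as well.

\begin{theorem}
\label{ideal}
Let $Y$ be a smooth irreducible polarized surface over an algebraically closed field $K$ of characteristic $p$,
and let $\shS$ be an unobstructed sheaf of rank two and width $\theta$ on $Y$.
Let $(A,\fom)$ be a Noetherian local $K$-algebra with residue field $K$
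such that $\Proj(\gr_\fom A)\cong Y$ as polarized schemes.
Then there are an integer $u$ and an $\fom$-primary ideal $I$ with four generators such that
$$\length(A/I^{[q]})=\big(u+\tfrac43\,\theta^3\deg(Y)\big)\,q^3+O(q)\, .$$
If $A$ is the localization of a standard-graded ring at its irrelevant ideal,
then the generators can be chosen homogeneous.
\end{theorem}
\begin{proof}
We may assume that $A$ is complete. Let $X$ be the blow-up of $\Spec A$ at $\fom$.
Its closed fiber $Y$ is a Cartier divisor with ideal $\O_X(1)$.
Therefore $X$ is regular of dimension three, and so is the punctured spectrum $U=X\setminus Y$ in dimension two.
By Lemma \ref{lifting} the sheaf $\shS$ extends to a locally free sheaf $\shF$ on $X$ with trivial determinant.
In the graded case $X$ retracts onto $Y$, and we take for $\shF$ the pull-back of $\shS$.
Let $c$ be as in Definition \ref{width} and fix an integer $b\geq2\theta+2c+1$.

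\smallskip
\emph{Step 1: the module $H^1(U,\shF^q)$.}
This module is the direct limit of the modules $M_m=H^1(X,\shF^q(m))$ for $m\to-\infty$.
Restriction to $Y$ gives exact sequences
\begin{multline*}
H^0(\shS^q(m))\lra M_{m+1}\lra M_m\lra H^1(\shS^q(m))\\
\lra H^2(X,\shF^q(m+1))\lra H^2(X,\shF^q(m))\lra H^2(\shS^q(m))\, .
\end{multline*}
By Serre vanishing and descending induction, $M_m=0$ for $m\geq\theta q+c$,
and $H^2(X,\shF^q(m))=0$ for $m\geq-\theta q+c$. It follows that
$$\length(M_m)=\length(M_{m+1})+h^1(\shS^q(m))\quad\text{for } |m|\leq\theta q-c\, .$$
For $m\leq-\theta q-c$ the map $M_{m+1}\to M_m$ is bijective.
For each of the boundedly many remaining $m$ the length changes by $O(q)$, by Proposition \ref{sum}.
The same proposition now gives
\begin{equation}
\label{hone}
\length\big(H^1(U,\shF^q)\big)=\tfrac43\,\theta^3\deg(Y)\,q^3+O(q)\, .
\end{equation}
The images of the $M_m$ filter $H^1(U,\shF^q)$ with factors which are subquotients of the $H^1(\shS^q(m))$.
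These are killed by $\fom$, and at most $bq$ of them are nonzero.
Hence $\fom^{bq}$ annihilates $H^1(U,\shF^q)$.

The corresponding filtration for $\O_X$ shows that $H^1(U,\O_U)$ has finite length,
because $H^1(Y,\O(m))=0$ for $|m|\gg0$.
Since $H^0(Y,\O(m))=0$ for $m<0$, the ring $\bar A=H^0(U,\O_U)$ equals $H^0(X,\O_X)$.
So it is finite over $A$, and the kernel and cokernel of $A\to\bar A$ have finite length.

\smallskip
\emph{Step 2: the first three generators.}
Choose $a\geq\theta+c$ so large that $\shS(a)$ is globally generated and $H^0(X,\O_X(2a))=\fom^{2a}$.
The $2\times3$ matrices of rank at most one have codimension two.
Hence three general sections of $\shS(a)$ generate this sheaf outside a finite subset of $Y$.
As $H^1(X,\shF(a+1))=0$, they lift to sections $s_1,s_2,s_3$ of $\shF(a)$;
in the graded case we take their pull-backs. Set
$$f_1=s_2\wedge s_3,\quad f_2=s_3\wedge s_1,\quad f_3=s_1\wedge s_2,\qquad J=(f_1,f_2,f_3)\subseteq\fom^{2a}\, .$$
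As sections of $\O_X(2a)$, the $f_i$ have only finitely many common zeros on $Y$.
Every closed point of $X$ lies on $Y$, so their common zero locus has codimension at least two in $X$.
On $U$ the sheaf $\O_X(1)$ is trivial, and the $f_i$ are up to sign the maximal minors of the map
$\shF\to\O_U^3$, $v\mapsto(v\wedge s_i)_i$.
The Hilbert-Burch theorem and the flatness of Frobenius on $U$ give exact sequences
$$0\lra\shF^q|_U\lra\O_U^3\xrightarrow{\,f_1^q,\,f_2^q,\,f_3^q\,}J^{[q]}\O_U\lra0\, .$$
Put $N_q=\bar A/J^{[q]}\bar A$. Taking cohomology on $U$ we find
$$H^0_\fom(N_q)=H^0(U,J^{[q]}\O_U)/J^{[q]}\bar A\cong\ker\big(H^1(U,\shF^q)\to H^1(U,\O_U)^3\big)\, .$$
By Step 1 this module is killed by $\fom^{bq}$, and its length is given by the right hand side of \eqref{hone}.

\smallskip
\emph{Step 3: the fourth generator.}
There are only finitely many primes $\fop\neq\fom$ containing $J$,
and for each of them $A_\fop$ is regular of dimension two.
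Choose $z\in\fom$ outside these primes, in the graded case a linear form, and set $I=(f_1,f_2,f_3,z^b)$.
The module $N_q$ has dimension at most one.
The associativity formula for the multiplicity of $z^{bq}$ on it reads
$$\length(N_q/z^{bq}N_q)-\length(0:_{N_q}z^{bq})
=bq\sum_\fop\length(A_\fop/J^{[q]}A_\fop)\,\length(A/(\fop,z))\, .$$
Flatness of Frobenius gives $\length(A_\fop/J^{[q]}A_\fop)=q^2\length(A_\fop/JA_\fop)$.
So the right hand side is $uq^3$ for an integer $u$ independent of $q$.
By Step 2 we have $0:_{N_q}z^{bq}=H^0_\fom(N_q)$.
This proves the formula for $\length(\bar A/I^{[q]}\bar A)$.
That length differs from $\length(A/I^{[q]})$ by a bounded amount,
since $I^{[q]}$ has four generators and $A\to\bar A$ has kernel and cokernel of finite length.
\end{proof}

\section{The Hilbert-Kunz multiplicity on a very general surface}
\label{generalsection}

Let $K$ be an uncountable algebraically closed field of characteristic $p>0$.
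Given a smooth irreducible threefold $Z\subseteq\PP^N_K$,
fix a countable algebraically closed subfield $k$ over which it is defined.
We call a form over $K$ \emph{very general} if its coefficients are algebraically independent over $k$.
This excludes a countable union of proper closed subsets of the space of forms.
The following statement contains Theorem \ref{mainintro}.

\begin{theorem}
\label{main}
Let $\delta$ be a positive multiple of $4$ or an even number $\geq18$,
and let $Y\subset Z$ be the zero scheme of a very general form of degree $\delta$.
Let $(A,\fom)$ be a Noetherian local $K$-algebra with residue field $K$
such that $\Proj(\gr_\fom A)\cong Y$ as polarized schemes.
Then for every positive integer $D$ which is not a square
there is an $\fom$-primary ideal $I$ with four generators such that
$$\length(A/I^{[q]})=e_{HK}(I)\,q^3+O(q)\quad\text{and}\quad e_{HK}(I)\in\QQ(\sqrt D)\setminus\QQ\, .$$
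In the graded case the generators can be chosen homogeneous.
\end{theorem}
\begin{proof}
The surface $Y$ is smooth and irreducible by Bertini's theorem.
Work over $k$, and let $T$ be the variety of forms of degree $\delta$ which do not vanish identically on $Z$.
Their zero schemes on $Z$ form a flat family over $T$,
and $Y$ is the fiber over a $K$-valued point lying over the generic point.

Let $S\subset\PP^3$ be the surface of Corollary \ref{special}, extended to $k$.
A general linear projection $\pi:Z\to\PP^3$ is finite and separable.
After composing it with a general automorphism of $\PP^3$, it is \'etale over the generic points of $S$.
Then $Y_0=\pi^{-1}(S)$ is a member of our family.
It is Gorenstein and generically reduced, hence reduced.
By pull-back it carries an invertible sheaf whose width is an integral multiple of $\sqrt D$.

Theorem \ref{deformation} gives an unobstructed sheaf of rank two on $Y$
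of width $n\sqrt D$, for some integer $n>0$.
Theorem \ref{ideal} then gives an ideal with Hilbert-Kunz function of the stated form and
$$e_{HK}(I)=u+\tfrac43\,n^3D\deg(Y)\,\sqrt D,\qquad u\in\ZZ\, . \qedhere$$
\end{proof}

A smooth projective curve over $K$ is \emph{very general} if its moduli point
lies over the generic point of the moduli space over $\Fbar$.

\begin{theorem}
\label{segre}
Let $C$ be a very general curve of genus $g\geq1$ over $K$,
and let $R$ be its homogeneous coordinate ring for any projective embedding.
Then for every positive integer $D$ which is not a square,
the Segre square $\bigoplus_m R_m\otimes_KR_m$ has an ideal $I$ of finite colength,
generated by four forms, with $e_{HK}(I)\in\QQ(\sqrt D)\setminus\QQ$.
\end{theorem}
\begin{proof}
Let $k=\Fbar$ and let $E$ be a supersingular elliptic curve over $k$.
There is a smooth curve $C_0$ of genus $g$ with a finite morphism to $E$.
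For $g=1$ take $E$, and for $g=2$ the curve used in Lemma \ref{kummer}.
For $g\geq3$ take a double cover with $2g-2$ branch points if $p\neq2$,
and a cyclic triple cover with $g-1$ branch points if $p=2$.

By irreducibility of the moduli space \cite{delignemumford} there is a family $\mathcal C\to T_0$
over an integral $k$-variety which contains every smooth curve of genus $g$
and has $C$ as a geometric generic fiber.
Write $\O_C(1)=\O(P_1+\cdots+P_d)$.
The points $P_i$ define a $K$-valued point of the $d$-th fiber power of $\mathcal C$ over $T_0$.
Let $T$ be the closure of its image.
Then $T$ is integral, and $T\to T_0$ is proper and dominant, hence surjective.
Over $T$ the tautological sections define a relatively ample sheaf on the family, which extends $\O_C(1)$.

The fiber square of this polarized family has $C\times C$ as a geometric generic fiber
and $C_0\times C_0$ as a closed fiber.
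On the latter, the polarization is numerically proportional to the pull-back
of the product polarization of $E\times E$.
By Lemma \ref{abelian} this fiber carries an invertible sheaf whose width is a rational multiple of $\sqrt D$.
Now apply Theorems \ref{deformation} and \ref{ideal}.
\end{proof}

\begin{remark}
Some condition on the degree is needed in Theorem \ref{main},
since all Hilbert-Kunz multiplicities in a regular ring are integers.
We do not settle the odd degrees $\delta\geq3$ or the degrees $6$, $10$ and $14$.
By Proposition \ref{projection}, a single integral polarized surface over $\Fbar$ of odd degree,
carrying an invertible sheaf of irrational width,
would give irrational multiplicities in all sufficiently large degrees in that characteristic.
Our argument imposes one open condition for each $q$, so it gives no information
on an individual smooth member of the family over a finite field.
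It also leaves the Hilbert-Kunz multiplicity of the maximal ideal undetermined.
\end{remark}

\end{document}
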